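\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}

\title{Centered families and comparable pairs in $\{0,1,2\}^n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family in $\{0,1,2\}^n$ is \emph{centered} if no vector outside it is closer to the middle layer than one of its members. Balogh, Pet\v{r}\'{\i}\v{c}kov\'a and Wagner proved that, for large $n$, a centered family has the fewest comparable pairs among families of its size as long as this size is at most $1-\eps$ times that of the three middle layers. They also proved that this fails for a size slightly below that of the six middle layers. We give a short proof of both statements. The first follows from one averaging inequality for a random injection between two layers, and the second from uncrossing the minimizers of a function on two layers.
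\end{abstract}

\section{Introduction}

Two distinct elements of a poset are a \emph{comparable pair} if one lies below the other. Sperner's Theorem tells us how large a family in $\{0,1\}^n$ can be before such a pair must appear. Answering a question of Erd\H{o}s and Katona, Kleitman~\cite{kleitman} found the least possible number of comparable pairs for every size of the family. The analogous problem for longer chains was studied in~\cite{baloghwagner,dasgansudakov,griggs} and solved by Samotij~\cite{samotij}. This note is about comparable pairs in products of longer chains.

\subsection{Centered families in $\{0,1,\ldots,k\}^n$}

Order $\{0,1,\ldots,k\}^n$ coordinatewise and let $|X|$ be the sum of the coordinates of $X$. The vectors with $|X|=r$ form the \emph{layer} $\cL_r$, and $\Sigma_j(n,k)$ is the number of vectors in the $j$ middle layers. A family $\F$ is \emph{centered} if
$$\Big||X|-\frac{nk}{2}\Big|\le \Big||Y|-\frac{nk}{2}\Big|\qquad\text{for all } X\in\F \text{ and } Y\notin\F.$$
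We write $\comp(\F)$ for the number of comparable pairs in $\F$, and call a family \emph{$M$-optimal} if it minimizes $\comp$ among the families of size $M$.

\begin{theorem}[Kleitman~\cite{kleitman}]
For all $n$ and $M\le 2^n$, some centered family in $\{0,1\}^n$ is $M$-optimal.
\end{theorem}

The same was expected of $\{0,1,\ldots,k\}^n$ in high dimension.

\begin{conj}[Noel--Scott--Sudakov~\cite{nss}, Balogh--Wagner~\cite{baloghwagner}]\label{conj}
If $n$ is large in terms of $k$, then for all $M\le (k+1)^n$ some centered family in $\{0,1,\ldots,k\}^n$ is $M$-optimal.
\end{conj}

Balogh, Pet\v{r}\'{\i}\v{c}kov\'a and Wagner~\cite{bpw} disproved this. Our purpose is to give a simpler proof of their main theorem, which shows that for $k=2$ the first failure occurs roughly between three and six layers.

\begin{theorem}[{Balogh--Pet\v{r}\'{\i}\v{c}kov\'a--Wagner~\cite[Theorem 1.3]{bpw}}]\label{main}
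The following hold in $\{0,1,2\}^n$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, all sufficiently large $n$ and all $M\le(1-\eps)\Sigma_3(n,2)$, some centered family is $M$-optimal.
\item[(b)] For all sufficiently large $n$ and $M=\Sigma_6(n,2)-\binom n3-1$, no centered family is $M$-optimal.
\end{enumerate}
\end{theorem}

The counterexamples of~\cite{bpw} for general $k$ are larger and come from exchanging a single vector. We have no simplification of that argument to offer. We include it in the following form, so that the note refutes Conjecture~\ref{conj} for every $k\ge2$.

\begin{prop}[{cf.~\cite[Theorem 1.5]{bpw}}]\label{large}
Let $k\ge2$, let $n$ be sufficiently large, and let $\log_2n\le j\le\sqrt n$. Suppose that $\G\subseteq\{0,1,\ldots,k\}^n$ is a centered family of size $M=\Sigma_j(n,k)$. If $\G$ consists of $j$ full layers (which is automatic when $nk+j$ is odd), or if $j\ge3\log_2n$, then $\G$ is not $M$-optimal.
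\end{prop}

\subsection{Comparison with earlier proofs}

In~\cite{bpw}, part (a) is proved by induction on $M$. It uses two compression lemmas, each with a case analysis based on Hall's theorem, and explicit computations of neighborhoods. From that proof and from Kleitman's we keep the plan of moving the top layer of the family downwards. The inequality~\eqref{updown}, the move from $\cL_{n+2}$ to $\cL_{n-1}$ and the threshold $n^2/4$ are also from~\cite{bpw}. The difference is that we move along a \emph{random} injection, and allow a vector to be discarded at a fixed price. A move fails only if its target is occupied, and the comparable pair responsible pays for the failure in expectation. This one estimate replaces both compression lemmas and the induction. Random chains were used for such problems in~\cite{nss,samotij}, and random matchings with prescribed edge probabilities in~\cite{pz}.

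The counterexample for part (b) is the one in~\cite{bpw}. Most of the work there goes into identifying the best centered family, by a compression, a partition into three classes, two averaging arguments and two double counts. We instead remove the constraint on the size with a Lagrange multiplier and use the standard uncrossing of minimizers of a submodular function. After that it is enough to look at one extremal vector. The symmetries we use, and the distinction between vectors with few ones and vectors with few twos, appear in~\cite{bpw}.

We rely on two outside results, Birkhoff's theorem and Hoeffding's inequality, and state them where they are needed.

\section{Proof of Theorem~\ref{main} (a)}

In this section and the next we work in $\{0,1,2\}^n$ with $n$ sufficiently large, and write $\Sigma_j=\Sigma_j(n,2)$. The \emph{type} of a vector is the triple giving its numbers of zeros, ones and twos. The \emph{complement} of $X$ is $X^c=(2,\ldots,2)-X$. Let $d_i(X)$ be the number of vectors of $\cL_{|X|-i}$ below $X$, and let $u_i(X)=d_i(X^c)$ be the number of vectors of $\cL_{|X|+i}$ above $X$.

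Equivalently, $d_i(X)$ counts the vectors $V\le X$ with $|V|=i$, so it depends only on the type of $X$ and is monotone in $X$. If $|Y|\ge n$, then $Y$ has at least as many twos as zeros, so some rearrangement of $Y^c$ is at most $Y$. Hence
\begin{equation}\label{updown}
u_i(Y)\le d_i(Y)\le d_i(X)\qquad\text{whenever } Y\le X \text{ and } |Y|\ge n.
\end{equation}

Birkhoff's theorem~\cite{birkhoff} says that every doubly stochastic matrix is a convex combination of permutation matrices. A nonnegative matrix $q$ with row sums $1$ and column sums at most $1$ can be made doubly stochastic by adding rows. For such a matrix there is therefore a random injection $\varphi$ from rows to columns with $\Pr(\varphi(X)=Y)=q(X,Y)$.

\begin{lemma}\label{injection}
Let $n<t\le2n$. Suppose that $i=1$, or that $i\in\{2,3\}$ and $t\ge n+2$. Then there is a random injection $\varphi:\cL_t\to\cL_{t-i}$ with the following properties for every $X\in\cL_t$.
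\begin{enumerate}
\item[(i)] We always have $\varphi(X)<X$ and $u_j(\varphi(X))\le d_j(X)$ for all $j\ge1$.
\item[(ii)] If $i\le2$, then $\varphi(X)$ is uniform among the $d_i(X)$ vectors of $\cL_{t-i}$ below $X$. If $i=3$, then $\varphi(X)$ takes each value with probability at most $4/n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t-i\ge n$, put $q(X,Y)=1/d_i(X)$ for $Y<X$, and $q(X,Y)=0$ otherwise. By~\eqref{updown}, (i) holds and each of the $u_i(Y)$ nonzero entries in column $Y$ is at most $1/u_i(Y)$. As $X$ has more than $n/2$ nonzero coordinates, $d_3(X)\ge\binom{n/2}{3}\ge n^2/4$, so (ii) holds as well.

The only other case is $t=n+2$, $i=3$. Given $X$, choose a uniformly random $Z\in\cL_{n+1}$ below $X$. Then choose $Y$ uniformly among the vectors below $X$ that have the type of $Z^c$, and let $q(X,\cdot)$ be the distribution of $Y$. Property (i) holds because $u_j(Y)=d_j(Z)\le d_j(X)$.

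To compute $q$, let $X$ have type $(c,b,c+2)$ and let $m=b+c+2>n/2$ be its number of nonzero coordinates. There are two possibilities, according to whether $Z$ arises by lowering a two or a one; the second requires $b\ge1$.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\text{type of }Y&\text{probability}&\text{vectors of this type below }X&q(X,Y)\\ \hline
(c+1,\,b+1,\,c)&(c+2)/m&\binom{c+2}{2}(b+2)&\frac{2}{m(c+1)(b+2)}\\
(c+2,\,b-1,\,c+1)&b/m&(c+2)\binom{b+1}{2}&\frac{2}{m(c+2)(b+1)}
\end{array}
$$
Both $(c+1)(b+2)$ and, for $b\ge1$, $(c+2)(b+1)$ are at least $2c+b+2=n$. Thus $q(X,Y)\le4/n^2$.

Finally we check the column sums. By the case $i=1$, the step from $X$ to $Z$, summed over all $X$, puts mass at most $1$ on each $Z$. The second step transfers the total mass of each type to the complementary type, which has equally many vectors. By symmetry this mass is spread evenly, so each $Y$ receives at most $1$.
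\end{proof}

Fix $\eps>0$ and $M\le(1-\eps)\Sigma_3$, and define
$$\Phi(\F)=\comp(\F)-\frac{n^2}{4}|\F|\qquad\text{and}\qquad h(\F)=\sum_{X\in\F}\big||X|-n\big|.$$
Among all families of size \emph{at most} $M$, let $\F$ minimize $\Phi$ and, subject to this, minimize $h$. We will show that $\F$ is centered and has size $M$. It is then $M$-optimal.

\begin{lemma}\label{push}
The family $\F$ lies in the three middle layers, and it contains every vector of $\cL_n$ that is comparable with one of its members.
\end{lemma}

\begin{proof}
Complementation preserves $\Phi$ and $h$, so it suffices to consider the members above $\cL_n$. Suppose that the highest layer $\cL_t$ meeting $\F$ has $t>n$, and let $\A=\F\cap\cL_t$. Let $i\in\{1,2\}$ be least such that some vector of $\cL_{t-i}\setminus\F$ lies below a member of $\A$, and put $i=3$ if there is no such $i$. We must show that $t=n+1$ and $i>1$. If this fails, then Lemma~\ref{injection} provides a random injection $\varphi:\cL_t\to\cL_{t-i}$.

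Call $X\in\A$ \emph{blocked} if $\varphi(X)\in\F$. Form $\F'$ from $\F$ as follows. Replace each unblocked $X\in\A$ by $\varphi(X)$. Keep the blocked vectors if $i\le2$, and delete them if $i=3$. Then $|\F'|\le M$.

For $X\in\A$, let $e(X)$ count the members of $\F$ below $X$ in $\cL_{t-i}$, and let $r(X)$ count those below $X$ in the other layers. Removing $\A$ from $\F$ destroys exactly $\sum_{X\in\A}(e(X)+r(X))$ comparable pairs. We bound what each $X\in\A$ adds back to $\Phi$.
\begin{itemize}
\item If $X$ is replaced, then $\varphi(X)$ is comparable with at most $r(X)$ members of $\F\setminus\A$. Indeed, those below $\varphi(X)$ are also below $X$. Those above it number at most $\sum_{0<j<i}u_j(\varphi(X))\le\sum_{0<j<i}d_j(X)$. By the choice of $i$, the last sum is the number of members of $\F$ below $X$ strictly between $\cL_{t-i}$ and $\cL_t$.
\item If $X$ is kept, then it is comparable with at most $r(X)+d_i(X)$ members of $\F'$, the new members included.
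\item If $X$ is deleted, then the loss in size costs $n^2/4$.
\end{itemize}
This accounts for all comparable pairs of $\F'$ that are not inside $\F\setminus\A$. Put $\kappa(X)=d_i(X)$ if $i\le2$, and $\kappa(X)=n^2/4$ if $i=3$. We obtain
$$\Phi(\F')-\Phi(\F)\le\sum_{X\in\A}\Big(\kappa(X)\cdot\mathbf 1[X\text{ is blocked}]-e(X)\Big).$$
By Lemma~\ref{injection}, $X$ is blocked with probability at most $e(X)/\kappa(X)$, so the right-hand side has expectation at most $0$. Since $\F$ minimizes $\Phi$, it follows that $\Phi(\F')=\Phi(\F)$ with probability $1$.

However, with positive probability some vector is replaced or deleted. For $i\le2$ this follows from the choice of $i$ and property (ii), and for $i=3$ it always happens. As $|t-i-n|<t-n$, we then have $h(\F')<h(\F)$, a contradiction.
\end{proof}

We now complete the proof of Theorem~\ref{main}~(a). There are two cases.

\medskip
\textbf{Case 1:} some $Z\in\cL_n$ is missing from $\F$. By Lemma~\ref{push}, $Z$ is comparable with no member of $\F$. So $|\F|=M$, or else adding $Z$ would decrease $\Phi$. Also $\F\subseteq\cL_n$, or else trading a member outside $\cL_n$ for $Z$ would decrease $h$ without increasing $\Phi$. Thus $\F$ is centered and has size $M$.

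\medskip
\textbf{Case 2:} $\cL_n\subseteq\F$. Then $\F$ is centered by Lemma~\ref{push}. Suppose that $|\F|<M$, so that more than $\eps\Sigma_3$ vectors of $\cL_{n-1}\cup\cL_{n+1}$ are missing from $\F$. Hoeffding's inequality~\cite{hoeffding} states that $\Pr(\mathrm{Bin}(n,p)\le(p-\delta)n)\le e^{-2\delta^2n}$ for $\delta>0$. Hence at most $2e^{-n/450}3^n$ vectors have fewer than $0.3n$ zeros or fewer than $0.3n$ twos. The injections of Lemma~\ref{injection} show that $\cL_n$ is a largest layer, so $\eps\Sigma_3\ge\eps3^n/(2n+1)>2e^{-n/450}3^n$.

Therefore some missing $X\in\cL_{n-1}\cup\cL_{n+1}$ has at least $0.3n$ zeros and at least $0.3n$ twos. By symmetry assume that $X\in\cL_{n+1}$. It has at most $0.7n$ nonzero coordinates, so it is comparable with at most
$$d_1(X)+d_2(X)\le\frac{(0.7n)^2}{2}+O(n)<\frac{n^2}{4}$$
members of $\F$. Adding $X$ decreases $\Phi$, a contradiction. So $|\F|=M$. \qed

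\section{Proof of Theorem~\ref{main} (b)}

Let $\K$ be the union of the five middle layers. For $0\le a\le(n-3)/2$, let $\U_a\subseteq\cL_{n+3}$ be the set of vectors of type $(a,n-2a-3,a+3)$, and let $\D_a\subseteq\cL_{n-3}$ be the set of their complements. These sets partition the two layers, and $|\U_0|=\binom n3$.

For $X\in\U_a\cup\D_a$, let $w(X)=w_a$ be the number of members of $\K$ comparable with $X$. It is the sum of the coefficients of $z,z^2,\ldots,z^5$ in
$$(1+z)^{n-2a-3}(1+z+z^2)^{a+3}.$$
Increasing $a$ by one replaces a factor $(1+z)^2$ by $1+z+z^2$, so $w_0\ge w_1\ge w_2\ge\cdots$. For fixed $a$ we have $w_a=\binom{n-a}{5}+\binom{n-a}{4}+O(n^3)=\binom{n-a+1}{5}+O(n^3)$. In particular,
\begin{equation}\label{weights}
w_1=\binom n5+O(n^3)\qquad\text{and}\qquad w_1-w_2=\frac{n^4}{24}+O(n^3).
\end{equation}

Fix any $Y\in\U_1$ and put
$$\G=(\K\cup\cL_{n+3})\setminus(\U_0\cup\{Y\}).$$
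This is a centered family of size $M=\Sigma_6-\binom n3-1$. We first improve on $\G$, and then show that no centered family does. Together these prove part (b).

\begin{claim}\label{swap}
The family $\G$ is not $M$-optimal.
\end{claim}

\begin{proof}
Let $X=(0,0,1,\ldots,1)\in\cL_{n-2}$. Raising four or five distinct coordinates of $X$ by one gives a member of $\G$, with at most $\binom n3+1$ exceptions. So $X$ is comparable with at least $\binom n5+\binom n4-O(n^3)$ members of $\G$. The vector $Y$ is comparable with only $w_1$ members, which is fewer by~\eqref{weights}. Replace $X$ by $Y$.
\end{proof}

\begin{lemma}\label{best}
Every centered family of size $M$ has at least $\comp(\G)$ comparable pairs.
\end{lemma}

\begin{proof}
For $\A\subseteq\cL_{n-3}$ and $\B\subseteq\cL_{n+3}$ of arbitrary sizes, let $e(\A,\B)$ be the number of comparable pairs between them, and define
$$\Psi(\A,\B)=e(\A,\B)+\sum_{X\in\A\cup\B}(w(X)-w_1).$$
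A centered family of size $M$ has the form $\K\cup\A\cup\B$, and it contains
$$\comp(\K)+w_1(M-|\K|)+\Psi(\A,\B)$$
comparable pairs. Since $w_0\ge w_1\ge w_2\ge\cdots$, the pair $(\emptyset,\G\cap\cL_{n+3})$ minimizes $\Psi$ among the pairs with $\A=\emptyset$. It is therefore enough to find a minimizer of $\Psi$ with $\A=\emptyset$. Let $(\A,\B)$ be a minimizer with $|\B|$ as large as possible.

\begin{claim}\label{mirror}
If $\A$ meets $\D_a$, then $\U_a\subseteq\B$.
\end{claim}

\begin{proof}
For any other minimizer $(\A',\B')$ we have
$$\Psi(\A\cap\A',\B\cup\B')+\Psi(\A\cup\A',\B\cap\B')\le\Psi(\A,\B)+\Psi(\A',\B'),$$
because the sums of weights agree and each comparable pair is counted at least as often on the right as on the left. So $(\A\cap\A',\B\cup\B')$ is a minimizer, and the choice of $\B$ gives $\B'\subseteq\B$. Let $\sigma$ be complementation followed by any permutation of the coordinates. It reverses the order and preserves $w$, so $(\sigma(\B),\sigma(\A))$ is a minimizer. Hence $\sigma(\A)\subseteq\B$ for every such $\sigma$.
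\end{proof}

Suppose that $\A\ne\emptyset$. Choose $X\in\A$, of type $(a+3,b,a)$ say, for which $s=\min(a,b)$ is as large as possible. Removing $X$ from $\A$ does not decrease $\Psi$, so
\begin{equation}\label{few}
\text{at most $w_1$ members of $\B$ lie above $X$.}
\end{equation}
There are $\binom{a+3}{3}\binom{b+3}{3}\ge(ab)^3/36$ vectors of $\U_a$ above $X$, and all are in $\B$ by Claim~\ref{mirror}. Thus $(ab)^3\le36w_1=(0.3+o(1))n^5$. As $2a+b=n-3$, this gives first $s=O(n^{2/3})$, then $\max(a,b)\ge(1/2-o(1))n$, and finally $s^3\le(2.4+o(1))n^2$. By~\eqref{weights},
\begin{equation}\label{small}
\binom{s+6}{6}\le\Big(\frac1{125}+o(1)\Big)n^4<w_1-w_2.
\end{equation}

If $s=a$, raise six ones of $X$ to twos. If $s=b$, raise six zeros of $X$ to ones. In either case there are at least $\binom{n/3}{6}>w_1$ ways to do so, and by~\eqref{few} one of the resulting vectors $Z$ is not in $\B$. It lies in $\U_{a+3}$ or in $\U_{a-3}$, respectively, so $w(Z)\le w_2$. Now let $X'\in\A$ lie below $Z$, and note that $X'$ differs from $X$ in at most $12$ coordinates.
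\begin{itemize}
\item If $s=a$, then $X'$ has more than $s$ ones. By the choice of $X$ it has at most $a$ twos, and hence at most $a+3$ zeros. These must be exactly the $a+3$ zeros of $Z$. So $X'$ is obtained from $Z$ by lowering six of its $s+6$ twos to ones.
\item If $s=b$, then $X'$ has more than $s$ twos. By the choice of $X$ it has at most $b$ ones, and hence at least $a$ twos. These must be exactly the $a$ twos of $Z$. So $X'$ is obtained from $Z$ by lowering six of its $s+6$ ones to zeros.
\end{itemize}
Thus at most $\binom{s+6}{6}$ members of $\A$ lie below $Z$. Adding $Z$ to $\B$ changes $\Psi$ by at most $\binom{s+6}{6}+w_2-w_1$, which is negative by~\eqref{small}. This contradiction shows that $\A=\emptyset$.
\end{proof}

\section{Proof of Proposition~\ref{large}}

The exchange below is taken from~\cite[Section 4]{bpw}. Let $t=\lfloor(nk+j)/2\rfloor$. If $\G$ consists of $j$ full layers, then by symmetry we may take them to be $\cL_{t-j+1},\ldots,\cL_t$, and we put $\delta=0$. Otherwise put $\delta=1$. In both cases
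$$\cL_{t-j+1}\cup\cdots\cup\cL_{t-\delta}\ \subseteq\ \G\ \subseteq\ \cL_{t-j+1-\delta}\cup\cdots\cup\cL_t,$$
and $2^j\ge n^{1+2\delta}$ by assumption.

Since $k\ge2$, some $X\in\cL_{t-\delta}$ has no zero coordinate. It lies above at least $\binom{n}{j-1-\delta}$ members of $\G$. Some $Y\in\cL_{t+1}$ has only $m=\lceil(t+1)/k\rceil\le n/2+j$ nonzero coordinates. The members of $\G$ comparable with $Y$ are at most $j+\delta$ layers below it, so there are at most $\binom{m+j+\delta}{j+\delta}$ of them. As $j\le\sqrt n$,
$$\binom{m+j+\delta}{j+\delta}\Big/\binom{n}{j-1-\delta}\le\frac{(n/2+3j)^{j+\delta}}{j\,(n-j)^{j-1-\delta}}=O\Big(\frac{n^{1+2\delta}}{j\,2^j}\Big)=o(1).$$
Replacing $X$ by $Y$ therefore decreases the number of comparable pairs. \qed

\section{Open problems}

The authors of~\cite{bpw} expect Theorem~\ref{main}~(a) to remain true up to $\Sigma_5(n,2)$. Our proof uses $\eps$ only to find a missing vector that is comparable with fewer than $n^2/4$ members of $\F$. That threshold comes from Lemma~\ref{injection}, where it is asymptotically best possible for even $n$: a vector of $\cL_{n+2}$ with no ones has only $(1+o(1))n^2/4$ possible images satisfying (i). So the following special case already requires a further idea.

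\begin{ques}
Let $n$ be large. Is some centered family in $\{0,1,2\}^n$ $M$-optimal for every $M\le\Sigma_3(n,2)$?
\end{ques}

When $nk+j$ is even, a centered family of size $\Sigma_j(n,k)$ may have two partial layers. Theorem~1.5 of~\cite{bpw} is stated for all centered families of this size with $(1+\eps)\log_2n\le j\le\sqrt n/\log_2n$, while the proof given there treats the family of $j$ full layers. Proposition~\ref{large} covers the families with two partial layers only for $j\ge3\log_2n$, and we make no claim about them for smaller $j$.

\begin{ques}
Let $n$ be large, let $nk+j$ be even, and let $(1+\eps)\log_2n\le j<3\log_2n$. Can a centered family with two partial layers be $\Sigma_j(n,k)$-optimal?
\end{ques}

\end{document}
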